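\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\f}{\bm{f}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}

\title{Support varieties for six monomials without enumeration}
\author{Claude}
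\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a local or positively graded ring defined by $n$ monomials on a regular sequence. Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson classified the cohomological support varieties $\V_R(R)$ for $n=6$, starting from a computer enumeration of graphs. We give a short proof of their classification that needs no enumeration, treats all $n\leq 6$ at once, and works over every field. We also give a short proof of their formula for the support variety of the edge ideal of a cycle.
\end{abstract}

\maketitle

\section*{Introduction}

Avramov introduced support varieties for modules over complete intersections \cite{Avr}, and Jorgensen and Pollitz extended the theory to arbitrary local rings \cite{Jor,Pol19,Pol21}. Outside the complete intersection case, even the variety of the ring itself is hard to determine.

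A \emph{minimal regular presentation} of $R$ is an isomorphism $\widehat R\cong Q/I$ with $Q$ regular local, or $R\cong Q/I$ with $Q$ a positively graded polynomial ring and $I$ homogeneous. In either case $I$ must lie in the square of the (homogeneous) maximal ideal. Let $k$ be the residue field and $E$ the Koszul complex on $n$ minimal generators of $I$. Then $\Ext_E(R,k)$ is a finitely generated module over a ring of cohomological operators $k[\chi_1,\dots,\chi_n]$. Its support is the \emph{cohomological support variety} $\V_R(R)\subseteq\A^n_k$.

For ideals generated by monomials on a regular sequence, Briggs, Grifo and Pollitz expressed this variety through the Taylor resolution and classified it for $n\leq5$ \cite{BGP}. Gintz gave a computer-assisted classification for six monomials of equal degree over $\mathbb Q$ \cite{Gin}. The general case of six monomials is the main theorem of Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson.

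\begin{introthm}[\cite{FFK}]\label{thmA}
Let $R$ range over the local or positively graded rings with a minimal regular presentation $Q/I$ in which $I$ is minimally generated by six monomials on a regular sequence. Up to the order of the generators, the varieties $\V_R(R)$ that occur are exactly:
\begin{itemize}
\item the coordinate subspaces of $\A^6_k$ of dimension different from $1$;
\item $V(\chi_1,\ \chi_4\chi_6)$, $V(\chi_4\chi_6)$ and $V(\chi_4\chi_6,\ \chi_5\chi_6)$;
\item $V(\chi_2\chi_4\chi_6)$ and $V(\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6)$.
\end{itemize}
\end{introthm}

The proof in \cite{FFK}, the only earlier one we know, uses a graph database to list $78$ candidate GCD graphs. It discards $37$ by a criterion from \cite{BGP} and treats the other $41$ in seven groups, several of them graph by graph. It also relies on the classification for $n\leq5$.

The proof below lists no graphs. Suppose that the GCD graph is connected, $n\geq2$, and the variety is not the whole space. A minimal connected dominating set then produces five generators in a special position, which we call a \emph{frame}. At most one generator remains, and examining its neighbors leads to one of two configurations, whose varieties we compute directly. The only result on support varieties that we import is their description by the Taylor resolution, Theorem~\ref{criterion}.

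The last variety in Theorem~\ref{thmA} belongs to the hexagon. It was found by computer in \cite{BGP} and verified by hand in \cite{Gin}. We obtain it from a new proof of the second theorem of \cite{FFK}, in which a comparison of weights replaces the recursive analysis of walks in the Taylor graph.

\begin{introthm}[\cite{FFK}]\label{thmB}
Let $n\geq3$ and $R=k[x_1,\dots,x_n]/(x_1x_2,x_2x_3,\dots,x_nx_1)$. If $n\equiv2\pmod4$, then $\V_R(R)=V(\chi_1\chi_3\cdots\chi_{n-1}+\chi_2\chi_4\cdots\chi_n)$. Otherwise $\V_R(R)=\A^n_k$.
\end{introthm}

Several ingredients have precedents. Lemma~\ref{transversal} generalizes the isolated vertex criterion \cite[Lemma 6.9]{BGP} and replaces the counts of sinks in \cite[Section 3]{FFK}. Lemma~\ref{null} abstracts the cycles written down there for Graphs 25 and 26. Lemma~\ref{upper} is a filtration version of the triangular matchings of \cite[Section 2]{FFK}. Our two configurations are the exceptional ideals found in \cite{BGP,FFK}, described without reference to individual graphs. Splitting the Taylor complex by gradings is the method of \cite{Gin}. The use of private neighbors is standard in domination theory (see \cite{BT}), and the link between Clifford algebras and matrix factorizations of quadrics goes back to \cite{BEH}.

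Section~\ref{sec:prelim} sets up the complex that computes the variety, and Section~\ref{sec:tools} proves three lemmas about it. Section~\ref{sec:six} proves Theorem~\ref{thmA}, apart from the computation for the hexagonal configuration. That computation and the proof of Theorem~\ref{thmB} are in Section~\ref{sec:cycles}, which uses no result of Section~\ref{sec:six}.

\section{Preliminaries}\label{sec:prelim}

Let $\f=f_1,\dots,f_n$ be monomials on a regular sequence that minimally generate $I$. Divisibility always refers to exponent vectors. Thus no $f_i$ equals $1$ and none divides another. For $\sigma\subseteq[n]=\{1,\dots,n\}$, let $f_\sigma$ be the least common multiple of the $f_i$ with $i\in\sigma$. Fix an algebraic closure $K$ of $k$. As in \cite{BGP}, we identify $\V_{\f}=\V_R(R)$ with its set of $K$-points, a closed subset of $K^n$. We call it \emph{full} if it equals $K^n$.

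\begin{definition}
The \emph{GCD graph} $\G_{\f}$ has vertex set $[n]$, with $i\sim j$ when $i\neq j$ and $f_i,f_j$ are not coprime. Let $N(\sigma)$ be the set of vertices with a neighbor in $\sigma$. The \emph{closure} of $\sigma$ is $\cl\sigma=\{i: f_i\mid f_\sigma\}$, and we write $\cl{uv}$ for $\cl{\{u,v\}}$. An element $i\in\sigma$ is \emph{redundant} in $\sigma$ if $i\in\cl{\sigma\sm\{i\}}$. The set $\sigma$ is
\begin{itemize}
\item \emph{closed} if $\cl\sigma=\sigma$;
\item \emph{irredundant} if it has no redundant element;
\item \emph{dominating} if $N(\sigma)=[n]$, so that the members of $\sigma$ also have neighbors in $\sigma$.
\end{itemize}
A vertex outside $\sigma$ whose only neighbor in $\sigma$ is $i$ is a \emph{private neighbor} of $i$ with respect to $\sigma$.
\end{definition}

The closed irredundant sets are the Scarf faces of \cite{BPS}. We use the next lemma constantly, usually without citing it.

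\begin{lemma}\label{closure}
If $w\in\cl\sigma\sm\sigma$, then $w\in\cl{\sigma\cap N(w)}$, the vertex $w$ has at least two neighbors in $\sigma$, and every neighbor of $w$ lies in $\sigma\cup N(\sigma)$. In particular, if $p$ is a private neighbor of $i\in\sigma$, then $p\notin\cl\sigma$ and $i$ is not redundant in $\sigma$.
\end{lemma}

\begin{proof}
Generators coprime to $f_w$ play no part in the relation $f_w\mid f_\sigma$. At least two others are needed, since $f_w\neq1$ and $f_w$ divides no other generator. A variable that $f_w$ shares with a neighbor divides some $f_i$ with $i\in\sigma$. For the last sentence, apply these facts to $p$ and $\sigma$, and then to $i$ and $\sigma\sm\{i\}$.
\end{proof}

The Taylor resolution \cite{Tay} is the free $Q$-module with basis $e_\sigma=e_{i_1}\wedge\dots\wedge e_{i_t}$, for $\sigma=\{i_1<\dots<i_t\}\subseteq[n]$. It is a graded-commutative dg algebra \cite{Gem} in which
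\begin{equation}\label{taylor}
\partial e_\sigma=\sum_{r=1}^t(-1)^{r-1}\frac{f_\sigma}{f_{\sigma\sm\{i_r\}}}\,e_{\sigma\sm\{i_r\}},
\qquad e_i\cdot e_\sigma=\gcd(f_i,f_\sigma)\,e_i\wedge e_\sigma .
\end{equation}
Let $T$ be the exterior algebra over $K$ on $e_1,\dots,e_n$. For $a\in K^n$, reducing \eqref{taylor} modulo the maximal ideal and adding multiplication by $\sum a_ie_i$ to the differential gives the operator
\[
D_ae_\sigma=\sum_{i_r\text{ redundant in }\sigma}(-1)^{r-1}e_{\sigma\sm\{i_r\}}\;+\sum_{i\notin\sigma\cup N(\sigma)}a_i\,e_i\wedge e_\sigma
\]
on $T$. We call the terms of the first sum \emph{deletions} and those of the second \emph{insertions}.

\begin{theorem}[{\cite[Proposition 2.8 and Remark 6.4]{BGP}}]\label{criterion}
One has $D_a^2=0$, and $a\in\V_{\f}$ if and only if $\ker D_a\neq\im D_a$.
\end{theorem}

\begin{remark}\label{reductions}
Two reductions, both noted in \cite{BGP}, follow at once. First, $D_a$ depends only on adjacency and closure, which polarization preserves. So in proofs we may take the $f_i$ to be square-free monomials in a polynomial ring. Second, $(T,D_a)$ is the tensor product of the $\mathbb Z/2$-graded complexes attached to the connected components of $\G_{\f}$. By the K\"unneth formula, $\V_{\f}$ is the product of the varieties of the components. An isolated vertex $i$ has the complex $1\mapsto a_ie_i$ and contributes the factor $\{0\}$.
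\end{remark}

\section{Bounding Support Varieties}\label{sec:tools}

Our first lemma produces homology by pairing a cycle with a cocycle. A \emph{transversal} of a partition is a set containing exactly one element of each block.

\begin{lemma}\label{transversal}
Let $F\subseteq[n]$ be partitioned into blocks $F_1,\dots,F_t$ so that every transversal $\tau$ satisfies $\cl\tau=F$ and $\tau\subseteq N(\tau)$. Let $\sigma$ be an irredundant transversal. If $a\notin\V_{\f}$, then $a_s\neq0$ for some $s\notin N(\sigma)$.
\end{lemma}

\begin{proof}
Suppose there is no such $s$. Then $D_ae_\sigma=0$. Define a linear form $\varphi$ on $T$ by $\varphi(e_{i_1}\wedge\dots\wedge e_{i_t})=1$ whenever $i_r\in F_r$ for all $r$, and $\varphi(e_\rho)=0$ when $\rho$ is not a transversal. We claim that $\varphi(D_ae_\rho)=0$ for every $\rho$.

An insertion produces a set with an isolated vertex, which is not a transversal. If a deletion from $\rho$ produces a transversal, then $\cl\rho=F$. So $\rho$ has two elements $i,i'$ in one block and one element in each other block. Both $\rho\sm\{i\}$ and $\rho\sm\{i'\}$ are transversals, so both $i$ and $i'$ are redundant in $\rho$. Writing $e_\rho=\pm e_{i_1}\wedge\dots\wedge e_i\wedge e_{i'}\wedge\dots\wedge e_{i_t}$ shows that their contributions cancel. This proves the claim.

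Since $\varphi(e_\sigma)=\pm1$, the cycle $e_\sigma$ is not a boundary. Hence $a\in\V_{\f}$, a contradiction.
\end{proof}

\begin{corollary}\label{three}
Suppose that $\V_{\f}$ is not full.
\begin{enumerate}
\item No set is closed, irredundant and dominating.
\item If $\sigma$ is irredundant and dominating and $|\cl\sigma|=|\sigma|+1$, then no other dominating set of size $|\sigma|$ has closure $\cl\sigma$.
\item If $i\sim j$ and $a\notin\V_{\f}$, then there are $l\in\cl{ij}\sm\{i\}$ and $s\notin N(\{i,l\})$ with $a_s\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{transversal} three times. For (1), partition the set into singletons. For (2), let $\sigma'$ be another such set. Partition $\cl\sigma$ into the singletons of $\sigma\cap\sigma'$ and one block of size two; the transversals are then $\sigma$ and $\sigma'$. For (3), choose $l\in\cl{ij}\sm\{i\}$ with $F=\cl{il}$ minimal. Every $l'\in F\sm\{i\}$ is adjacent to $i$ and has $\cl{il'}=F$. Since all two-element sets are irredundant, we can use the blocks $\{i\}$ and $F\sm\{i\}$.
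\end{proof}

The second lemma looks for homology in exterior degree one. Call a pair of distinct nonadjacent vertices $\{i,j\}$ \emph{null} if $\{i,l,j\}$ is dominating for some $l\in\cl{ij}\sm\{i,j\}$. In that case $D_ae_{\{i,l,j\}}=\pm e_i\wedge e_j$.

\begin{lemma}\label{null}
Suppose that $\V_{\f}$ is not full, and let $\varnothing\neq C\subsetneq[n]$. Then there are nonadjacent vertices $i\in C$ and $j\notin C$ such that $\{i,j\}$ is not null.
\end{lemma}

\begin{proof}
As $\V_{\f}$ is closed, we can choose $a\notin\V_{\f}$ with all coordinates nonzero. Put $y=\sum_{i\in C}a_ie_i$. The terms of $D_ay$ with both indices in $C$ cancel in pairs, so
\[
D_ay=\sum_{i\in C,\ j\notin C,\ i\not\sim j}a_ia_j\,e_j\wedge e_i .
\]
If all these pairs are null, then $D_ay=D_ay'$ for some $y'$ of degree three, and $y-y'$ is a cycle. Two-element sets admit no deletions, so the degree one part of any boundary is a multiple of $D_a1=\sum_{i=1}^na_ie_i$. But $y$ is not such a multiple, so $y-y'$ is not a boundary. This is a contradiction.
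\end{proof}

The third lemma gives containments in the other direction.

\begin{lemma}\label{upper}
Let $S\subseteq J\subseteq[n]$, where no two vertices of $J$ are adjacent. Assume that
\begin{enumerate}
\item the variables can be given real weights so that $\wt f_i=0$ for $i\in S$ and $\wt f_i>0$ for $i\notin S$;
\item for every $\rho\subseteq[n]\sm J$, either $J\cap\cl\rho\neq\varnothing$ or $S\not\subseteq N(\rho)$.
\end{enumerate}
Then $\V_{\f}\subseteq V(\prod_{i\in S}\chi_i)$.
\end{lemma}

\begin{proof}
Let $a_i\neq0$ for all $i\in S$. Filter $T$ by the pair $(\wt f_\sigma,\,-|\sigma\sm J|)$, ordered lexicographically. Deleting an element of $J$ or inserting an element of $S$ preserves this pair. Every other term of $D_a$ increases it. The associated graded complex is therefore a direct sum, over $\rho\subseteq[n]\sm J$, of the spans of the $e_\theta\wedge e_\rho$ with $\theta\subseteq J$.

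Since $J$ contains no edge, the differential on such a summand is the sum of the contractions that remove $e_j$, for $j\in J\cap\cl\rho$, and the multiplications by $a_je_j$, for $j\in S\sm N(\rho)$. These two index sets are disjoint. So the summand is a tensor product of two-dimensional complexes, one for each $j\in J$, and by (2) some factor is exact. Thus the associated graded complex is exact, and so is $(T,D_a)$.
\end{proof}

\section{Support Varieties of Ideals with Six Monomial Generators}\label{sec:six}

The classification is governed by two configurations.

\begin{definition}\label{configs}
Let $\G_{\f}$ be connected. A \emph{bridge} is a triple $(p,w,q)$ of distinct, pairwise nonadjacent vertices such that $w\in\cl{uv}$ for all $u\sim p$ and $v\sim q$. We call $\f$ \emph{hexagonal} if $n=6$ and the vertices can be numbered modulo $6$ so that each even $i$ has exactly the neighbors $i-1,i+1$ and lies in $\cl{\{i-1,i+1\}}$.
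\end{definition}

\begin{theorem}\label{main}
Suppose that $\G_{\f}$ is connected and $2\leq n\leq6$. Up to the order of the generators, $\V_{\f}$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Configuration & Support variety & Proof\\ \hline
a bridge, $n=5$ & $V(\chi_1\chi_5)$ & Proposition~\ref{bridge}\\ \hline
a bridge, $n=6$ & $V(\chi_4\chi_6)$ or $V(\chi_4\chi_6,\ \chi_5\chi_6)$ & Proposition~\ref{bridge}\\ \hline
hexagonal & $V(\chi_2\chi_4\chi_6)$ or $V(\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6)$ & Corollary~\ref{hexagonal}\\ \hline
all other cases & full & Proposition~\ref{dichotomy}\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}, given the results cited in the table]
If $\G_{\f}$ is connected, the table applies. Otherwise we use Remark~\ref{reductions}. If there is a component with five vertices and a bridge, we get $V(\chi_1,\chi_4\chi_6)$ after reordering. If not, every component with at least two vertices has full support. Then $\V_{\f}$ is a coordinate subspace whose dimension is the number of nonisolated vertices, and this number is never $1$.

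It remains to realize each variety. For $d\in\{0,2,3,4,5,6\}$, the list $x_0x_1,\dots,x_0x_d,x_{d+1}^2,\dots,x_6^2$ gives a coordinate subspace of dimension $d$, since its components are complete graphs. By Proposition~\ref{bridge}, Corollary~\ref{hexagonal} and Remark~\ref{reductions}, the following lists give the other five varieties, up to order.
\[
\begin{array}{ll}
x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_6,\ y^2 &\qquad V(\chi_6,\ \chi_1\chi_5)\\
x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_6,\ x_3y &\qquad V(\chi_1\chi_5)\\
x_1x_2,\ x_2x_3y,\ x_3x_4,\ x_4x_5,\ x_5x_6,\ y^2 &\qquad V(\chi_1\chi_5,\ \chi_6\chi_5)\\
x_1x_2y,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_6,\ x_6x_1 &\qquad V(\chi_2\chi_4\chi_6)\\
x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_6,\ x_6x_1 &\qquad V(\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6)
\end{array}
\]
In the first three lists, $(1,3,5)$ is a bridge of its component. The last two are hexagonal.
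\end{proof}

For the rest of this section, $\G_{\f}$ is connected and $2\leq n\leq6$.

\begin{definition}
A \emph{frame} is a sequence $(p,u,w,v,q)$ of distinct vertices such that $w\in\cl{uv}$, and $p,q$ are private neighbors of $u,v$ respectively with respect to $\{u,w,v\}$. It is \emph{cyclic} if $p\sim q$. When $n=6$, the letter $z$ denotes the vertex outside the frame under discussion.
\end{definition}

A frame induces the path $p\sim u\sim w\sim v\sim q$, with at most the two further edges $u\sim v$ and $p\sim q$. The reverse of a frame is a frame. Because $w\in\cl{uv}$, we have:
\begin{equation}\label{star}
\text{a closed set that contains one of $u,v$ but not $w$ omits the other.}
\end{equation}

If $(p,w,q)$ is a bridge, then $p$ and $q$ have no common neighbor, since $f_w$ divides no other generator. Moreover, each neighbor of $p$ or $q$ is adjacent to $w$. So any $u\sim p$ and $v\sim q$ give a frame $(p,u,w,v,q)$, and in particular $n\geq5$.

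\begin{proposition}\label{bridge}
Let $(p,w,q)$ be a bridge, and choose $u\sim p$ and $v\sim q$. If $n=6$ and $N(z)=\{u\}$, then $\V_{\f}=V(\chi_p\chi_q,\chi_z\chi_q)$, and symmetrically if $N(z)=\{v\}$. In all other cases $\V_{\f}=V(\chi_p\chi_q)$.
\end{proposition}

\begin{proof}
Give weight $0$ to the variables dividing $f_pf_q$ and weight $1$ to the others. The set $\{p,q\}$ is closed, because $p$ and $q$ have no common neighbor. As the generators are square-free, all the others have positive weight. Lemma~\ref{upper} with $S=\{p,q\}$ and $J=\{p,w,q\}$ gives $\V_{\f}\subseteq V(\chi_p\chi_q)$. If $N(z)=\{u\}$, then $(z,w,q)$ is also a bridge, so $\V_{\f}\subseteq V(\chi_z\chi_q)$ as well. The case $N(z)=\{v\}$ is symmetric.

Conversely, let $a\notin\V_{\f}$. Corollary~\ref{three}(3) gives $l\in\cl{vw}\sm\{v\}$ and $s\notin N(\{v,l\})$ with $a_s\neq0$. We have $l\neq u$, because $u$ has the private neighbor $p$. So $l\in\cl{uv}\sm\{u,v\}$ is adjacent to both $u$ and $v$. This leaves only $s=p$ or $s=z$. If $s=z$, then $l\neq z$, so $l=w$. Then $z$ is adjacent to neither $v$ nor $w$, hence to neither $p$ nor $q$, and so $N(z)=\{u\}$.

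Thus $a_p\neq0$, or else $N(z)=\{u\}$ and $a_z\neq0$. Symmetrically $a_q\neq0$, or else $N(z)=\{v\}$ and $a_z\neq0$. These statements give the reverse containments.
\end{proof}

We now show that nothing else can happen. The first step is to find a frame.

\begin{lemma}\label{frame}
If $\V_{\f}$ is not full, then there is a frame.
\end{lemma}

\begin{proof}
Suppose there is none. The set $[n]$ is connected and dominating. Among all such sets choose $\sigma$ with $F=\cl\sigma$ minimal under inclusion and, subject to this, with $|\sigma|$ least. Then every connected dominating subset of $F$ has closure $F$ and at least $|\sigma|$ elements.

\smallskip\noindent\emph{Case 1: $|\sigma|=2$.}
For $i,j\in F$ write $i\approx j$ if $\{i,j\}$ is not dominating. This relation is reflexive and symmetric. Suppose that $u\approx w\approx v$ but $\{u,v\}$ is dominating. Then $w\in F=\cl{uv}$, so $u,w,v$ form a triangle. Any $p\notin N(\{w,v\})$ and $q\notin N(\{u,w\})$ now give a frame $(p,u,w,v,q)$. Hence $\approx$ is an equivalence relation, and it has at least two classes. Partition $F$ into one class and its complement. Every transversal is a dominating edge with closure $F$, contrary to Lemma~\ref{transversal}.

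\smallskip\noindent\emph{Case 2: $|\sigma|\geq3$.}
If $i\in\sigma$ and $\sigma\sm\{i\}$ is connected, then $\sigma\sm\{i\}$ is not dominating, so $i$ has a private neighbor. A connected graph other than a path has at least three such vertices $i$, since it is a cycle or has a spanning tree with at least three leaves. As $n\leq6$, three such vertices would force $|\sigma|=3$ and make $\sigma$ closed and irredundant, contrary to Corollary~\ref{three}(1). So $\sigma$ induces a path, whose ends have private neighbors $p,q\notin F$.

A redundant inner vertex of $\sigma$ would be the middle of a frame along the path $p,\sigma,q$. Hence $\sigma$ is irredundant, and therefore not closed. Since $|F|\leq4$, it follows that $\sigma$ is a path $u\sim w\sim v$, with $p\sim u$ and $q\sim v$, and that $F=\sigma\cup\{z\}$ for the sixth vertex $z$. By Corollary~\ref{three}(2), no other three-element subset of $F$ is connected and dominating.

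Now $z$ has at least two neighbors in $\sigma$. It is not adjacent to both $u$ and $v$, or else $\{u,z,v\}$ would be connected and dominating. By symmetry we may assume that its neighbors in $\sigma$ are $u$ and $w$, so $z\in\cl{uw}$. Also $z\not\sim p$, or else $\{z,w,v\}$ would be connected and dominating. But then $(p,u,z,w,v)$ is a frame.
\end{proof}

\begin{lemma}\label{cyclic}
If $\V_{\f}$ is not full and there is a cyclic frame, then $\f$ is hexagonal.
\end{lemma}

\begin{proof}
Let $(p,u,w,v,q)$ be a cyclic frame.

\smallskip\noindent\emph{Step 1: we may assume that $z$, if it exists, is adjacent to $v$.}
If $z\sim u$, reverse the frame. Suppose that $z$ is adjacent to neither $u$ nor $v$. Then $z\not\sim w$, so by symmetry we may assume $z\sim p$. We have $u\not\sim v$, since otherwise $\{p,u\}$ would be closed, irredundant and dominating. With respect to $\{p,u,w\}$, the vertices $q,z$ are private neighbors of $p$, and $v$ is a private neighbor of $w$. So this set is closed and dominating, and Corollary~\ref{three}(1) gives $u\in\cl{pw}$. Replace the frame by the cyclic frame $(v,w,u,p,q)$, whose fourth entry is adjacent to $z$.

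\smallskip\noindent\emph{Step 2: $z$ exists, $z\not\sim p$, and $z\in\cl{qv}$.}
The vertices not adjacent to $v$ are $p$ and possibly $u$. If $u\not\sim v$, then $\{u,v\}$ is null, because $\{u,w,v\}$ is dominating. Lemma~\ref{null} with $C=\{v\}$ shows that $\{p,v\}$ is not null. Every other vertex is adjacent to $p$ or $v$, so $\{p,v\}$ must be closed.

It follows that the dominating set $\sigma=\{p,q,v\}$ is irredundant, and hence not closed. Its closure omits $w$, which is a private neighbor of $v$, and so omits $u$ by \eqref{star}. Therefore $z$ exists and $\cl\sigma=\sigma\cup\{z\}$. By Corollary~\ref{three}(2),
\begin{equation}\label{subsets}
\text{every other dominating three-element subset of $\{p,q,v,z\}$ is closed.}
\end{equation}
If $z\sim p$, then $\{p,z,v\}$ is dominating, irredundant because $\{p,v\}$ is closed, and closed by \eqref{subsets}. This is impossible. So $z\not\sim p$, and $z\in\cl{qv}$. In particular $z\sim q$.

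\smallskip\noindent\emph{Step 3: conclusion.}
If $z\sim u$, then Step 2 for the reversed frame would give $z\not\sim q$. Hence $z\not\sim u$. With respect to $\{u,p,q\}$, the vertices $w$ and $z$ are private neighbors of $u$ and $q$. This set is dominating, and it is closed by \eqref{star}. So $p\in\cl{uq}$, and $\{u,q\}$ is null.

Suppose that $z\sim w$. Then $\{p,q,z\}$ is dominating, hence closed by \eqref{subsets}. So $q\in\cl{pz}$, and $\{p,z\}$ is null. The nonadjacent pairs with exactly one vertex in $C=\{u,z\}$ are $\{u,q\}$, $\{p,z\}$ and possibly $\{u,v\}$. All of them are null, contrary to Lemma~\ref{null}.

Therefore $z\not\sim w$. On the cycle $p,u,w,v,z,q$, each of $p,w,z$ has exactly two neighbors and lies in their closure. So $\f$ is hexagonal.
\end{proof}

\begin{proposition}\label{dichotomy}
If $\V_{\f}$ is not full, then there is a bridge or $\f$ is hexagonal.
\end{proposition}

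\begin{proof}
By Lemmas~\ref{frame} and~\ref{cyclic}, we may assume that there is a frame $(p,u,w,v,q)$ and that no frame is cyclic. If $n=5$, or if $z$ is adjacent to neither $p$ nor $q$, then $(p,w,q)$ is a bridge. So assume by symmetry that $z\sim p$.

\smallskip\noindent\emph{Case 1: $z\not\sim q$.}
Here $N(p)=\{u,z\}$ and $N(q)=\{v\}$, so $(p,w,q)$ is a bridge provided that $w\in\cl{zv}$. Suppose $w\notin\cl{zv}$. The closure of the dominating set $\{p,z,v,q\}$ then omits $w$, so this set is closed by \eqref{star}. It therefore has a redundant element, which forces $z\sim v$. Its subset $\{z,v\}$ is closed and irredundant, hence not dominating, and so $u\notin N(\{z,v\})$. Now $z,v,w$ have the private neighbors $p,q,u$ with respect to the connected set $\{z,v,w\}$. This set is closed, irredundant and dominating, a contradiction.

\smallskip\noindent\emph{Case 2: $z\sim q$.}
Suppose first that $z\sim w$, so that $\{z,w\}$ is dominating. Corollary~\ref{three}(3) gives $l\in\cl{zw}\sm\{z,w\}$ such that $\{z,l\}$ is not dominating. As $l\sim w$, we may assume by symmetry that $l=u$. The vertex outside $N(\{z,u\})$ can only be $v$. Then $(q,z,u,w,v)$ is a cyclic frame, which we have excluded.

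Hence $z\not\sim w$, and $\G_{\f}$ is the cycle $p,u,w,v,q,z$, possibly with chords among $u,v,z$. The vertex $z$ is adjacent to both or neither of $u,v$. Indeed, if it were adjacent to $u$ alone, say, then $(z,u,w,v,q)$ would be a cyclic frame.

Suppose that there is a chord. Then $\{u,p,z\}$ is dominating, and $w,q$ are private neighbors of $u,z$. This set is closed by \eqref{star}, so $p\in\cl{uz}$. Symmetrically $q\in\cl{vz}$, and $\f$ is hexagonal.

Finally, suppose that there is no chord. Number the vertices around the cycle, and let $i$ be even and $j$ odd. If $i\sim j$, the four-vertex path with inner vertices $i,j$ is closed and dominating. If $i\not\sim j$, the complement of $\{i,j\}$ is irredundant and dominating. In either case Corollary~\ref{three}(1) puts $i$ or $j$ in the closure of its two neighbors. So this holds for all even vertices or for all odd vertices, and $\f$ is hexagonal.
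\end{proof}

\section{Support Varieties for Cycles}\label{sec:cycles}

Until Corollary~\ref{hexagonal}, let $f_i=x_ix_{i+1}$ with indices modulo $n\geq3$. Then $D_a$ deletes $i$ from $\sigma$ exactly when both of $i\pm1$ lie in $\sigma$, and inserts $i$ exactly when neither does. Let $2c(\sigma)$ be the number of indices $i$ such that exactly one of $i,i+1$ lies in $\sigma$. For $\sigma\neq[n]$, the integer $c(\sigma)$ counts the \emph{arcs} of $\sigma$, that is, its maximal runs of cyclically consecutive elements. Each deletion and each insertion raises $c$ by one, so $c$ makes $(T,D_a)$ a $\mathbb Z$-graded complex.

\begin{lemma}\label{euler}
If $n\not\equiv2\pmod4$, then $\V_{\f}$ is full.
\end{lemma}

\begin{proof}
There are $2\binom n{2t}$ sets with $c(\sigma)=t$. So the Euler characteristic of $(T,D_a)$ is
\[
2\sum_t(-1)^t\binom n{2t}=2\operatorname{Re}\,(1+\sqrt{-1})^n=2^{1+n/2}\cos(n\pi/4)\neq0.\qedhere
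\]
\end{proof}

Now let $n=4m+2$. Give $x_j$ the weight $(-1)^j$, and give $\sigma$ and $e_\sigma$ the weight of $f_\sigma$. Each $f_i$ has weight $0$, so $D_a$ preserves weights.

\begin{lemma}\label{weights}
All weights in $T$ lie between $-m$ and $m$. A set $\sigma$ of weight $m$ has $c(\sigma)\in\{m,m+1\}$.
\end{lemma}

\begin{proof}
The set $[n]$ has weight $0$. For any other $\sigma$, distinct arcs involve disjoint sets of variables. An arc starting at $i$ contributes $(-1)^i$ to the weight if its length is even, and $0$ otherwise.

Suppose that $b\geq1$ arcs contribute $+1$. Each starts at an even index and has even length. So the stretch between one of them and the next also has even length. If such a stretch contains $t$ other arcs, its length is at least $2t+1$, and hence at least $2t+2$. Summing over the $b$ arcs and the $b$ stretches gives
\[
4m+2\geq2b+2(c(\sigma)-b)+2b,\qquad\text{that is,}\qquad b+c(\sigma)\leq2m+1 .
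\]
Since $b\leq c(\sigma)$, we get $b\leq m$, so the weight is at most $m$. If it equals $m$, then $b=m$ and $m\leq c(\sigma)\leq m+1$. Rotating by one step negates weights, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{euler} we may assume $n=4m+2$. Put $\Delta=\chi_1\chi_3\cdots\chi_{n-1}+\chi_2\chi_4\cdots\chi_n$.

Suppose that $\Delta(a)\neq0$. We show that the homology $H$ of $(T,D_a)$ vanishes. On the Taylor resolution \eqref{taylor} over $K[x_1,\dots,x_n]$, let $\Phi$ be the sum of $\partial$ and left multiplication by $\sum a_ie_i$. This operator preserves weights, and the Leibniz rule gives $\Phi^2=W$, where $W=\sum a_ix_ix_{i+1}$. Expand it as
\[
\Phi=D_a+\sum_jx_jA_j+\sum_{j\leq l}x_jx_lA_{jl}+\cdots
\]
with coefficients in $\operatorname{End}_K(T)$. The operator $A_j$ raises weights by one for odd $j$, and lowers them by one for even $j$. The coefficient of $x_j$ in $\Phi^2=W$ gives $D_aA_j+A_jD_a=0$, so $A_j$ acts on $H$. For $j<l$, the coefficient of $x_jx_l$ gives
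\[
A_jA_l+A_lA_j+D_aA_{jl}+A_{jl}D_a=W_{jl},
\]
where $W_{jl}=W_{lj}$ is the coefficient of $x_jx_l$ in $W$. Hence $A_jA_l+A_lA_j=W_{jl}$ on $H$.

The matrix $(W_{jl})$, with $j$ odd and $l$ even, has the diagonal entries $a_1,a_3,\dots,a_{n-1}$. Its other entries $a_2,a_4,\dots,a_n$ lie along a cycle of odd length $2m+1$. Its determinant is therefore $\Delta(a)\neq0$. So there are linear combinations $B_1,B_3,\dots,B_{n-1}$ of $A_2,A_4,\dots,A_n$ such that, on $H$,
\[
A_jB_{j'}+B_{j'}A_j=\delta_{jj'}\qquad\text{for all odd }j,j'.
\]
If $H\neq0$, choose a nonzero class $y$ of lowest weight. Every $B_j$ kills $y$, so these relations give
\[
B_{n-1}\cdots B_3B_1\,A_1A_3\cdots A_{n-1}\,y=y .
\]
Thus $A_1A_3\cdots A_{n-1}y$ is nonzero, and its weight exceeds that of $y$ by $2m+1$. This contradicts Lemma~\ref{weights}. We conclude that $\V_{\f}\subseteq V(\Delta)$.

For the converse, consider the weight $m$ summand of $(T,D_a)$. By Lemma~\ref{weights} it is a single linear map $M(a)$, from the part with $c=m$ to the part with $c=m+1$. It is bijective when $\Delta(a)\neq0$, so it is a square matrix whose determinant is a nonzero polynomial in $a$. This polynomial vanishes at $a=0$, because $M(0)$ kills $e_\sigma$ for $\sigma=\{2,3,6,7,\dots,4m-2,4m-1\}$. Its zero set is therefore a hypersurface contained in $\V_{\f}\subseteq V(\Delta)$. Finally, $\Delta$ is irreducible, being linear in $\chi_1$ with coprime coefficients. Hence $\V_{\f}=V(\Delta)$.
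\end{proof}

\begin{corollary}\label{hexagonal}
Let $\f$ be square-free and hexagonal, numbered as in Definition~\ref{configs}. If $f_1f_3f_5=f_2f_4f_6$, then $\V_{\f}=V(\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6)$. Otherwise $\V_{\f}=V(\chi_2\chi_4\chi_6)$.
\end{corollary}

\begin{proof}
For even $i$, the monomial $f_i$ divides the least common multiple of its two neighbors but divides neither of them. So for every $i$, some variable divides $f_i$ and $f_{i+1}$ and no other generator. It follows that each deletion or insertion for $\f$ is also one for the edge ideal of the hexagon. Conversely, every deletion or insertion of an even vertex for the hexagon occurs for $\f$.

Suppose that $f_1f_3f_5=f_2f_4f_6$. The right side is square-free, so $f_1,f_3,f_5$ are pairwise coprime, and each divides the product of its two neighbors. Thus $D_a$ is the operator of the hexagon, and Theorem~\ref{thmB} applies.

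Now suppose that $f_1f_3f_5\neq f_2f_4f_6$. The six variables found above force the coefficients of any linear relation among the exponent vectors of the $f_i$ to satisfy $\lambda_i+\lambda_{i+1}=0$. So these vectors are linearly independent. We can therefore choose weights giving the even generators weight $0$ and the odd ones weight $1$. For any $\rho\subseteq\{1,3,5\}$, two odd vertices lie both inside or both outside $\rho$. The even vertex between them lies in $\cl\rho$ or outside $N(\rho)$, respectively. Lemma~\ref{upper} with $S=J=\{2,4,6\}$ gives $\V_{\f}\subseteq V(\chi_2\chi_4\chi_6)$.

For the reverse containment we use the twelve-element summand of the hexagon, which also appears in \cite[Section 5]{FFK}. It is the weight one summand above, and its terms form the following closed zigzag. Each arrow is labeled by the vertex inserted or deleted.
\begin{gather*}
236\xleftarrow{6}23\xrightarrow{5}235\xleftarrow{4}2345\xrightarrow{3}245\xleftarrow{2}45\xrightarrow{1}145,\\
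145\xleftarrow{6}1456\xrightarrow{5}146\xleftarrow{4}16\xrightarrow{3}136\xleftarrow{2}1236\xrightarrow{1}236.
\end{gather*}
By the first paragraph, these twelve sets also span a direct summand for $\f$, in which every even arrow is present. This summand is a $6\times6$ matrix with determinant $\pm a_2a_4a_6+\varepsilon a_1a_3a_5$, where $\varepsilon\in\{0,\pm1\}$. The zeros of the determinant lie in $\V_{\f}\subseteq V(\chi_2\chi_4\chi_6)$. This forces $\varepsilon=0$, and hence $\V_{\f}=V(\chi_2\chi_4\chi_6)$.
\end{proof}

This completes the proofs of Theorem~\ref{main} and Theorem~\ref{thmA}.

\section{Further Questions}

The lemmas of Section~\ref{sec:tools} hold for all $n$, and the operators $A_j$ exist for the edge ideal of any graph. This suggests two questions.

\begin{question}
Do Lemmas~\ref{transversal} and~\ref{null} detect every ideal with seven monomial generators whose support variety is full?
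\end{question}

\begin{question}
For which bipartite graphs is the support variety of the edge ideal exactly the locus where the bilinear form $\sum a_if_i$ is degenerate?
\end{question}

\begin{thebibliography}{FFK+26}

\bibitem[Avr89]{Avr}
L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem[BEH87]{BEH}
R.-O. Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, in: Singularities, Representation of Algebras, and Vector Bundles, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 58--116.

\bibitem[BGP25]{BGP}
B.~Briggs, E.~Grifo and J.~Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv:2506.10827 (2025).

\bibitem[BPS98]{BPS}
D.~Bayer, I.~Peeva and B.~Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem[BT90]{BT}
G.~Bacs\'o and Zs.~Tuza, \emph{Dominating cliques in $P_5$-free graphs}, Period. Math. Hungar. \textbf{21} (1990), 303--308.

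\bibitem[FFK+26]{FFK}
K.~Fagerstrom, J.~Faur, B.~Katz, K.~Mohana Sundaram, S.~Stern and R.~Watson, \emph{Cohomological support varieties for monomial ideals}, arXiv:2605.29103 (2026).

\bibitem[Gem76]{Gem}
D.~Gemeda, \emph{Multiplicative structure of finite free resolutions of ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, Brandeis University, 1976.

\bibitem[Gin26]{Gin}
M.~Gintz, \emph{Cohomological support varieties of certain monomial ideals}, arXiv:2602.16431 (2026).

\bibitem[Jor02]{Jor}
D.~A. Jorgensen, \emph{Support sets of pairs of modules}, Pacific J. Math. \textbf{207} (2002), 393--409.

\bibitem[Pol19]{Pol19}
J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.

\bibitem[Pol21]{Pol21}
J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

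\bibitem[Tay66]{Tay}
D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
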